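# Every β-invariant property is a type, or the expressive power of infinitary non-idempotent intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite non-idempotent intersection types characterize several forms of normalization. Vial showed that infinite ones reach properties that are not recursively enumerable, provided that derivations satisfy a validity criterion. We determine how far infinite types can go. We keep the three usual typing rules, with countable multisets, no weakening and no validity criterion, and we let recursive types be *declared* instead of identifying them with their unfoldings. Our main result is that a set of closed λ-terms is the set of closed inhabitants of a type iff it is closed under β-conversion. In particular, every term, solvable or not, has a typing that it shares only with the terms convertible to it. The types form a reflexive object of the infinitary relational semantics, defined without reference to λ-terms, whose theory is therefore exactly λβ.

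## 1 Types, Properties and Conversion

### 1.1 Two Questions about Intersection Types

In an intersection type system [8], convertible terms usually have the same typings. The inhabitants of a type then form a β-invariant property, and the typings of a term form its denotation in a model. We consider the non-idempotent systems of Gardner [10] and de Carvalho [7], where intersections are multisets, weakening is forbidden and the models are relational. Two questions measure their expressive power.

- **Which properties are types?** Finite types capture head and weak normalization [4]. But an effective system only defines recursively enumerable sets. Tatsuta proved that this excludes the hereditarily head normalizing terms, which are the subject of Klop's problem, and the hereditary permutators [15, 16].
- **Which terms do types separate?** The finest possible theory is $\lambda\beta$, that of β-conversion. Honsell and Ronchi Della Rocca [12] asked whether $\lambda\beta$ or $\lambda\beta\eta$ is the theory of a Scott-continuous model, and the question was extended to all non-syntactical models [2]. Di Gianantonio, Honsell and Plotkin [9] obtained $\lambda\beta\eta$ in the $\omega_1$-continuous semantics, by an inverse limit that starts from the term model. Relational models have stayed far from this: every relational graph model equates all terms with the same Böhm tree [3].

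### 1.2 Getting Infinite

Infinite multiplicities give non-sensible relational models [6], and countable multisets give a model of linear logic [11]. Vial studied the corresponding coinductive type system $\mathscr R$ and its rigid variant $\mathtt S$, which uses sequences instead of multisets. He proved that $\mathtt S$ represents every derivation of $\mathscr R$ [17]. With a validity criterion on derivations, $\mathtt S$ characterizes both of Tatsuta's sets [18, 20]. Without a criterion, every term is typable, and types detect the order of a term [19].

Some criterion is needed in these systems because $\Omega=\Delta\Delta$, where $\Delta=\lambda x.xx$, inhabits *every* type $\tau$. Indeed, the equation $\varphi=[\varphi,\varphi,\dots]\to\tau$ always has a coinductive solution.

We remove this defect at the level of types. A system of recursive equations will create *new* types, as a datatype declaration does in a programming language. A declared type may also have constructors and no destructor, or the converse. Allowing all countable declarations gives a single system, that we call $\mathscr D$.

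### 1.3 Contributions and Challenges

We answer both questions for system $\mathscr D$.

1. Every set of closed terms that is closed under β-conversion is the set of closed inhabitants of one type (Theorem 1). This covers Tatsuta's two sets, and also, for instance, the set of unsolvable terms. The converse is easy.
2. The theory of the relational model $\mathscr D$ is exactly $\lambda\beta$ (Corollary 1). To our knowledge, no relational model with this theory was known.

The difficulty is to show that a type has *few* inhabitants when it ensures no form of normalization. Interpreting types as sets of terms leads to equations that are neither monotonic nor well-founded. We follow every position of a term along an infinite reduction sequence, solve the equations up to each finite stage, and pass to the limit by a compactness argument.

Several ingredients come from earlier work. Following positions through reduction and grouping them into threads comes from Vial [17, 19]. Gathering all partial webs into one model is how Bucciarelli and Salibra obtained the least graph theory [5]. Lemma 1 is the standard adequacy lemma [13]. The tower of Section 3.3 and the passage to the limit in Section 4 are, as far as we know, new.

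## 2 Non-Idempotent Intersection and Declared Types

### 2.1 Multiset Intersection

Terms are taken up to α-equivalence, and *conversion* ($=_\beta$) always means β-conversion. A **multiset** over a set $W$ is a map $W\to\mathbb N\cup\{\omega\}$ with countable support. We write it $[\sigma_i]_{i\in I}$, with $I$ finite or countable. The set of these multisets is $\mathcal M(W)$, and countable sums are computed pointwise.

**Definition 1.** A **web** is a set $W$ of **types** in which each type $d$ has a set $\mathrm{Con}(d)$ of **constructors** and a set $\mathrm{Des}(d)$ of **destructors**. Both are subsets of $\mathcal M(W)\times W$, and we require that
$$e\in \mathrm{Con}(d)\ \text{ and }\ e'\in \mathrm{Des}(d)\quad\text{imply}\quad e=e'.$$
The web is **full** if every pair is both a constructor and a destructor of some type.

A **context** maps each variable to a multiset, almost always the empty one. Derivations are defined inductively by:

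$$\frac{}{x:[\tau]\vdash x:\tau}\ \mathtt{ax}\qquad\qquad \frac{\Gamma;x:A\vdash t:\tau\qquad (A,\tau)\in\mathrm{Con}(d)}{\Gamma\vdash\lambda x.t:d}\ \mathtt{abs}$$

$$\frac{\Gamma\vdash t:d\qquad(\Gamma_i\vdash u:\sigma_i)_{i\in I}\qquad([\sigma_i]_{i\in I},\tau)\in\mathrm{Des}(d)}{\Gamma+\sum_{i\in I}\Gamma_i\vdash t\,u:\tau}\ \mathtt{app}$$

A **typing** of $t$ is a pair $(\Gamma,\tau)$ such that $\Gamma\vdash t:\tau$ is derivable. The set of these pairs is $[\![t]\!]$.

**Proposition 1.** *In a full web, $t=_\beta u$ implies $[\![t]\!]=[\![u]\!]$.*

*Proof.* By induction on $r$, the typings of $r[s/x]$ are exactly the pairs $(\Gamma+\sum_i\Gamma_i,\tau)$ such that, for some multiset $[\sigma_i]_{i\in I}$, we have $\Gamma;x:[\sigma_i]_{i\in I}\vdash r:\tau$ and $\Gamma_i\vdash s:\sigma_i$ for all $i$.

Every typing of $(\lambda x.r)s$ has this form, because the constructor used by $\mathtt{abs}$ equals the destructor used by $\mathtt{app}$. Conversely, every such pair is a typing of $(\lambda x.r)s$, by fullness. Finally, the typings of a term depend only on those of its immediate subterms. ∎

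A full web is the same thing as a pair of relations making $\mathcal M(W)\times W$ a retract of $W$. It is thus a linear reflexive object for the exponential of [11], and $[\![t]\!]$ is the denotation of $t$.

### 2.2 Declared Types

**Definition 2.** A **declaration** is a web whose set of types is a subset of $\mathbb N$. The web $\mathscr D$ is freely generated by two clauses.

- For each declaration $W$ and each $d\in W$, there is a type $d^W$. Its constructors and destructors are those of $d$, with every type marked by $W$.
- For each $A\in\mathcal M(\mathscr D)$ and $\tau\in\mathscr D$, there is a type $A\to\tau$. Its only constructor and its only destructor is $(A,\tau)$.

The induction closes at $\omega_1$. The web $\mathscr D$ is full and has the cardinality of the continuum. We regard any countable web as a part of $\mathscr D$, by numbering its types.

*Example.* Declare types $\tau,\varphi_n,\psi_i,\xi_i,\chi_i,\zeta_{i,j}$ for $n,i,j\in\mathbb N$. Put $A_n=[\varphi_m]_{m>n}+[\psi_i]_{i\in\mathbb N}$ and $B_i=[\zeta_{i,j}]_{j\in\mathbb N}$. The only constructors and destructors are
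$$\mathrm{Con}(\varphi_n)=\mathrm{Des}(\varphi_n)=\{(A_n,\tau)\},\qquad \mathrm{Con}(\psi_i)=\{([\xi_i]+B_i,\chi_i)\},\qquad \mathrm{Des}(\xi_i)=\{(B_i,\chi_i)\}.$$
Since $A_n=[\varphi_{n+1}]+A_{n+1}$, the term $\Delta$ has all the types $\varphi_n$ and $\psi_i$. Hence $\vdash\Omega:\tau$. The $\varphi_n$ type the copies of $\Delta$ that are eventually applied. The $\psi_i$ type copies that are handed on forever, and they test that the term handed on really is $\Delta$.

The more familiar settings cannot define all invariant properties:

- With finite multisets, only head normalizing terms are typable.
- In system $\mathscr R$, every type is inhabited by $\Omega$.
- In a relational graph model, even with countable multisets, every typing of $\lambda xy.xy$ is a typing of $\lambda x.x$. Such a model cannot have theory $\lambda\beta$ either, since an ordered model with this theory orders the closed terms discretely [14].

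### 2.3 Types as Sets of Terms

Let $\mathcal T$ be the set of terms over some set of variables that contains the ordinary ones. Given sets $|d|\subseteq\mathcal T$, we write $|A|$ for the intersection of the $|\sigma|$ with $\sigma$ in $A$. Thus $|[\,]|=\mathcal T$.

**Definition 3.** A **realization** of a web is a family of sets $|d|\subseteq\mathcal T$ such that:

- **(R0)** If $t\in\mathcal T$ reduces to a member of $|d|$, then $t\in|d|$.
- **(R1)** If $(A,\tau)\in\mathrm{Con}(d)$ and $r[s/x]\in|\tau|$ for all $s\in|A|$, then $\lambda x.r\in|d|$.
- **(R2)** If $(A,\tau)\in\mathrm{Des}(d)$, $t\in|d|$ and $s\in|A|$, then $t\,s\in|\tau|$.

**Lemma 1 (Adequacy).** *Let a realization of a countable web $W$ be given, and let $d\in W$. If $\vdash t:d$ in $\mathscr D$, then $t\in|d|$.*

*Proof.* Extend the realization to $\mathscr D$. The types of all other declarations receive $\mathcal T$, and we set inductively $|A\to\tau|=\{t\mid t\,s\in|\tau|\text{ for all }s\in|A|\}$. The three conditions still hold; for arrows, (R1) follows from (R0).

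By induction on derivations, if $\Gamma\vdash t:\tau$ and $\theta$ is a substitution with $\theta(x)\in|\Gamma(x)|$ for all $x$, then $t\theta\in|\tau|$. Rule $\mathtt{abs}$ is handled by (R1) and rule $\mathtt{app}$ by (R2). Take $\Gamma$ empty and $\theta$ the identity. ∎

### 2.4 The Question of Definability

**Question:** Is every β-invariant set of closed terms the set of closed inhabitants of a type?

**Attempt 1 (principal typings).** A normal form can be recovered from a sufficiently generic typing. But our set may contain terms that never produce any part of a normal form. A typing of such a term must describe what is copied forever, as the $\psi_i$ do above.

**Attempt 2 (pinning down arguments).** If a type $d$ has $(A,\tau)$ both as a constructor and as a destructor, then $|d|$ must behave as the set of functions from $|A|$ to $|\tau|$. This depends contravariantly on $|A|$, and there may be an infinite descent through $A$. With weakening, one could load $A$ with so many types that $|A|$ is a single conversion class, which would break the descent. Without weakening, $A$ lists exactly the uses of the argument. For $\lambda x.x\,u$ with $u$ closed, it is a singleton.

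The answer is nevertheless positive.

**Theorem 1 (Definability).** *For every set $S$ of closed terms, there is a type $\tau_S$ of $\mathscr D$ such that, for every term $t$,*
$$\vdash t:\tau_S\quad\iff\quad t=_\beta M\text{ for some }M\in S.$$

**Corollary 1 (Completeness).** *Every term $t$ has a typing $(\Gamma,\tau)$ in $\mathscr D$ such that $\Gamma\vdash u:\tau$ holds iff $u=_\beta t$. Hence $[\![t]\!]\subseteq[\![u]\!]$ iff $t=_\beta u$, and the theory of $\mathscr D$ is $\lambda\beta$.*

*Proof.* Let $\vec x$ list the free variables of $t$, and let $S=\{\lambda\vec x.t\}$. A derivation of $\vdash\lambda\vec x.t:\tau_S$ ends with $\mathtt{abs}$-rules applied to some judgment $\Gamma\vdash t:\tau$. If $\Gamma\vdash u:\tau$, the same rules give $\vdash\lambda\vec x.u:\tau_S$. So $\lambda\vec x.u=_\beta\lambda\vec x.t$, and $u=_\beta t$. The converse is Proposition 1. ∎

Sections 3 and 4 prove Theorem 1.

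## 3 Unfoldings and Reduction Paths

### 3.1 Positions and Successors

The positions of a term $t$ form a set $\mathrm{supp}(t)\subseteq\{0,1,2\}^*$. The letter $0$ leads to the body of an abstraction, $1$ to the function of an application and $2$ to its argument. The prefix order is written $\leqslant$.

Suppose that $t\to t'$ fires the redex $(\lambda x.r)s$ at position $b$. Let $O$ be the set of positions in $r$ of the free occurrences of $x$. The **successor** relation $\rightsquigarrow$ from $\mathrm{supp}(t)$ to $\mathrm{supp}(t')$ is given by:

- $p\rightsquigarrow p$, if $b$ is not a strict prefix of $p$;
- $b\cdot1\rightsquigarrow b$;
- $b\cdot1\cdot0\cdot c\rightsquigarrow b\cdot c$;
- $b\cdot2\cdot c\rightsquigarrow b\cdot o\cdot c$, for each $o\in O$.

Distinct successors of a position are incomparable, since the elements of $O$ are leaves. Inspection of the four clauses gives:

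**Observation 1.**

1. *If $p\rightsquigarrow p'$, each $q\leqslant p$ has exactly one successor $q'\leqslant p'$, and the map $q\mapsto q'$ is monotonic.*
2. *If $q\rightsquigarrow q'$ and $q\cdot i\in\mathrm{supp}(t)$ with $i\in\{0,1\}$, then exactly one successor of $q\cdot i$ extends $q'$. It is either $q'$ or $q'\cdot i$.*

### 3.2 Unfoldings and Expansion

An unfolding is the skeleton of a derivation: each argument may have any number of copies.

**Definition 4.** An **unfolding** of $t$ is a partially ordered set $U$ of **nodes**, with a map $\mathrm{pos}:U\to\mathrm{supp}(t)$, such that:

- **(U1)** For each node $n$, the map $\mathrm{pos}$ is an order isomorphism from $\{m\mid m\leqslant n\}$ onto the prefixes of $\mathrm{pos}(n)$.
- **(U2)** Exactly one node, the **root**, is at $\varepsilon$. If $\mathrm{pos}(n)\cdot i\in\mathrm{supp}(t)$ with $i\in\{0,1\}$, then exactly one node above $n$ is at this position. We write it $n\cdot i$.

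For an application node $n$, let $\mathrm{Arg}(n)$ be the set of nodes above $n$ at position $\mathrm{pos}(n)\cdot2$. We call $n\cdot1$ a **function node**. For an abstraction node $n$, let $\mathrm{Occ}(n)$ be the set of nodes above $n$ located at the occurrences bound by this abstraction.

Let $t\to t'$ be as in Section 3.1, and let $U'$ be an unfolding of $t'$. Its **expansion** is
$$\mathrm{Exp}(U')=\{(p,n')\mid p\in\mathrm{supp}(t),\ n'\in U',\ p\rightsquigarrow\mathrm{pos}(n')\},$$
ordered componentwise. For $n=(p,n')$, we set $\mathrm{pos}(n)=p$ and $n^+=n'$. The nodes at position $b\cdot1$ are said to be **fired**. They are both abstraction nodes and function nodes.

**Lemma 2 (Expansion).** *$\mathrm{Exp}(U')$ is an unfolding of $t$. Let $n$ be one of its nodes.*

1. *If $n$ is an application node not at $b$, then $n^+$ is an application node, $(n\cdot1)^+=n^+\cdot1$, and $m\mapsto m^+$ is a bijection from $\mathrm{Arg}(n)$ to $\mathrm{Arg}(n^+)$.*
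2. *If $n$ is an abstraction node that is not fired, then $n^+$ is an abstraction node, $(n\cdot0)^+=n^+\cdot0$, and $m\mapsto m^+$ is a bijection from $\mathrm{Occ}(n)$ to $\mathrm{Occ}(n^+)$.*
3. *If $n$ is at $b$, then $(n\cdot1\cdot0)^+=n^+$, and $m\mapsto m^+$ maps $\mathrm{Arg}(n)$ and $\mathrm{Occ}(n\cdot1)$ bijectively onto the same set.*

*Proof.* (U1) and (U2) follow from the two parts of Observation 1.

Let $n=(q,n')$ and $q'=\mathrm{pos}(n')$. The nodes above $n$ at a position $p\geqslant q$ are the pairs $(p,m')$ with $m'\geqslant n'$ and $p\rightsquigarrow\mathrm{pos}(m')$. So it suffices to examine the successors that extend $q'$.

In case 1, those of $q\cdot1$ and $q\cdot2$ are $q'\cdot1$ and $q'\cdot2$. In case 2, that of $q\cdot0$ is $q'\cdot0$. Moreover, those of the occurrences bound at $q$ are the occurrences bound at $q'$, and each comes from exactly one occurrence, because substitution avoids capture. In case 3, we have $b\cdot1\cdot0\rightsquigarrow b$, and the common image is the set of nodes above $n'$ at the positions $b\cdot o$ with $o\in O$. ∎

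### 3.3 The Tower of Copies

Let $M$ be a closed term. We fix a reduction sequence $M=M_0\to M_1\to\cdots$, where step $k$ fires a redex at position $b_k$. The sequence proceeds in rounds, as in the Gross–Knuth strategy [1]. A round marks all the redexes of the current term and fires them, innermost first. No marked redex is duplicated or erased, so each round is finite. If a normal form is reached, we continue with idle steps, for which $\rightsquigarrow$ is the identity and no node is fired.

A **line** from stage $j$ is a sequence $\ell=(\ell_k)_{k\geqs j}$ of positions $\ell_k\in\mathrm{supp}(M_k)$ with $\ell_k\rightsquigarrow\ell_{k+1}$. Two lines have the same **germ** if they agree from some stage on. For germs $g$ and $g'$, we write:

- $g\preccurlyeq g'$ if $g_k\leqslant g'_k$ for all large $k$;
- $g\sqsubseteq g'$ if moreover, for all large $k$, the path from $g_k$ to $g'_k$ contains no letter $2$.

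By Observation 1(1), the germs below a given germ form a chain for $\preccurlyeq$. If $g\preccurlyeq g'\preccurlyeq g''$, then $g\sqsubseteq g''$ iff $g\sqsubseteq g'\sqsubseteq g''$.

Lines describe the possible futures of a position. We need many copies of each line, and we tell them apart by colours. A **colouring** of $\ell$ is a map $\kappa$ from the germs $g\preccurlyeq\ell$ to $\mathbb N$ such that:

- $\kappa$ has finite range;
- $\kappa$ is $0$ on the germ of the constant line $\varepsilon$;
- $\kappa(g)=\kappa(g')$ whenever $g\sqsubseteq g'$.

Let $U_j$ be the set of pairs $(\ell,\kappa)$, where $\ell$ is a line from stage $j$ and $\kappa$ is a colouring of $\ell$. Set $\mathrm{pos}(\ell,\kappa)=\ell_j$. Set $(\ell',\kappa')\leqslant(\ell,\kappa)$ when $\ell'_k\leqslant\ell_k$ for all $k\geqslant j$ and $\kappa$ extends $\kappa'$. We call $(U_j)_{j\in\mathbb N}$ the **tower** of $M$.

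**Lemma 3.** *$U_j$ is an unfolding of $M_j$, and $U_j=\mathrm{Exp}(U_{j+1})$, where $n^+$ is obtained by dropping the first position of the line of $n$.*

*Proof.* By Observation 1(1), each prefix of $\ell_j$ starts exactly one line that stays below $\ell$, and these lines are ordered as their first positions are. This gives (U1). The root is the constant line $\varepsilon$ with its only colouring.

Let $\ell_j\cdot i\in\mathrm{supp}(M_j)$ with $i\in\{0,1\}$. By Observation 1(2) and the incomparability of successors, exactly one line $\ell'$ starts at $\ell_j\cdot i$ and stays above $\ell$. It satisfies $\ell'_k\in\{\ell_k,\ell_k\cdot i\}$ for all $k$. Thus $\ell\sqsubseteq\ell'$, and each colouring of $\ell$ extends uniquely to $\ell'$. This gives (U2).

The last claim holds because a colouring depends only on the germ of its line. ∎

For $n\in U_j$, we write $n_j=n$ and $n_{k+1}=(n_k)^+$ for the **iterates** of $n$.

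**Observation 2 (Fairness).** *If $n$ is both an abstraction node and a function node, then some iterate of $n$ is fired.*

Indeed, by Lemma 2, the iterates keep both properties until one of them is fired. The corresponding redex is marked at the start of the next round, and so it is fired during that round at the latest.

In any unfolding, we say that $n$ **determines** $w$ if either $w\leqslant n$, or $w\geqslant n$ and the path from $n$ to $w$ contains no $2$. Let $m\geqslant n$ in $U_j$, and let $F$ be a finite set of nodes of the tower, of any stages. We say that $m$ is **fresh over $n$ for $F$ at stage $k$** if, for each $f\in F$ such that $f_k$ and $m_k$ are comparable, $n_k$ determines the smaller of the two.

**Lemma 4 (Fresh copies).** *Let $n\in U_j$, let $\ell$ be a line from stage $j$ that stays above the line of $n$, and let $F$ be finite. Some node $m\geqslant n$ with line $\ell$ is fresh over $n$ for $F$ at all large stages.*

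*Proof.* Let $g_0$ be the germ of $n$, and let $h$ be a colour that is used neither by $n$ nor by $F$. Colour each $g\preccurlyeq\ell$ as follows:

- as $n$ does, if $g\preccurlyeq g_0$;
- with the colour of $g_0$, if $g_0\sqsubseteq g$;
- with $h$ otherwise.

This is a colouring, by the properties of $\sqsubseteq$ noted above. It defines $m$.

Suppose that $f_k$ and $m_k$ are comparable for some $k$, and let $w$ be the smaller one. The comparison persists at later stages. The germ $g$ of $w$ has the same colour in $f$ and in $m$, so this colour is not $h$. Hence $g\preccurlyeq g_0$ or $g_0\sqsubseteq g$. The iterates of $w$ and of $n$ all lie below those of $m$. So, from some stage on, the iterates of $n$ determine those of $w$. As $F$ is finite, one stage works for all $f\in F$. ∎

## 4 Definability Theorem

We fix a set $S$ of closed terms. If $S$ is empty, a type with no constructor and no destructor, realized by $\emptyset$, proves Theorem 1. So we assume that $S$ is not empty.

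### 4.1 Valuations

Let $\Lambda'$ be the set of terms over the ordinary variables and new variables $y_0,y_1,\dots$

**Definition 5.** A **valuation** of an unfolding assigns to each node $n$ a set $X(n)\subseteq\Lambda'$, closed under conversion, subject to the two conditions below. For a set $N$ of nodes, $X(N)$ denotes $\bigcap_{m\in N}X(m)$, which is $\Lambda'$ if $N$ is empty.

- **(abs)** If $n$ is an abstraction node and $r[s/x]\in X(n\cdot0)$ for all $s\in X(\mathrm{Occ}(n))$, then $\lambda x.r\in X(n)$.
- **(app)** If $n$ is an application node, $t\in X(n\cdot1)$ and $s\in X(\mathrm{Arg}(n))$, then $t\,s\in X(n)$.

Unlike realizations, valuations do not require the two sides of a redex to agree. This makes them easy to build, and they can be pulled back along a reduction step.

**Lemma 5.** *A valuation $X$ of $V$ induces a valuation of $\mathrm{Exp}(V)$, defined by $X(n)=X(n^+)$ if $n$ is not fired, and by*
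$$X(n\cdot1)=\{t\mid t\,s\in X(n)\text{ for all }s\in X(\mathrm{Arg}(n))\}$$
*if $n\cdot1$ is fired.*

*Proof.* Outside the two nodes of a fired redex, the conditions are transported by Lemma 2(1) and 2(2). Suppose that $n\cdot1$ is fired. Then (app) holds at $n$ by definition. Lemma 2(3) gives $X(\mathrm{Occ}(n\cdot1))=X(\mathrm{Arg}(n))$ and $X(n\cdot1\cdot0)=X(n)$. So (abs) holds at $n\cdot1$, by closure under conversion. ∎

For $u\in\Lambda'$ and $i\in\mathbb N$, define the sets $E_i(u)\subseteq\Lambda'$ inductively. A term $t$ belongs to $E_i(u)$ if:

- $t=_\beta u$; or
- $t$ and $u$ are both convertible to abstractions, and $t\,y_i\in E_{i+1}(u\,y_i)$.

Membership depends only on the conversion classes of $t$ and $u$. Moreover:

$$\text{if }t\in E_i(u)\text{ and no }y_l\text{ with }l\geqslant i\text{ is free in }t\text{ or }u,\text{ then }t=_\beta u.\tag{$*$}$$

This is proved by induction on membership. In the second clause, the induction hypothesis gives $t\,y_i=_\beta u\,y_i$, whence $t=_\beta\lambda y_i.t\,y_i=_\beta\lambda y_i.u\,y_i=_\beta u$.

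In particular, $\bigcap_iE_i(u)$ is the conversion class of $u$. We set
$$Z=\bigcup_{M\in S}E_0(M).$$
By $(*)$, every ordinary term in $Z$ is convertible to a member of $S$.

**Lemma 6.** *For all $M\in S$ and all $k$, some unfolding of $M_k$ has a valuation that assigns $Z$ to the root.*

*Proof.* We build the unfolding from the root upwards. Each node $n$ carries a substitution $\rho$, a finite list of terms $\pi$ and a set $Y$ closed under conversion. Let $u_n$ be the subterm at $n$, instantiated by $\rho$. We maintain that $Y\supseteq E_i(u_n\pi)$ for some $i$, and we set
$$X(n)=\{t\mid t\,\pi\in Y\}.$$
Thus $u_n\in X(n)$. The root carries the identity substitution, the empty list $()$ and the set $Z$.

Let $n$ be an application node whose argument, instantiated by $\rho$, is $s$. Then $n\cdot1$ carries $(\rho,\,s\pi,\,Y)$. For each $i\in\mathbb N$, there is one argument node, which carries $(\rho,(),E_i(s))$. So $X(\mathrm{Arg}(n))$ is the conversion class of $s$, and (app) holds.

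Let $n$ be an abstraction node binding $x$. There are two cases.

- If $\pi=s\pi'$, then $n\cdot0$ carries $(\rho[x:=s],\,\pi',\,Y)$.
- If $\pi=()$, choose $i$ with $E_i(u_n)\subseteq Y$ and put $s=y_i$. Then $n\cdot0$ carries $(\rho[x:=s],(),E_{i+1}(u_n\,y_i))$.

In both cases $u_m=s$ for all $m\in\mathrm{Occ}(n)$, so $s\in X(\mathrm{Occ}(n))$. Hence the premise of (abs) yields $r[s/x]\in X(n\cdot0)$. In the first case, this gives $(\lambda x.r)\,s\,\pi'\in Y$. In the second, it gives $\lambda x.r\in E_i(u_n)\subseteq Y$. Either way, $\lambda x.r\in X(n)$. ∎

### 4.2 Models and Validity

Fix a tower for each $M\in S$. From now on, $U_k$ is the disjoint union of their $k$-th levels, with nodes of different towers incomparable.

**Definition 6.** Let $F$ be a finite set of nodes of stages at most $k$. A **$k$-model over $F$** consists of:

- for each $M\in S$, an unfolding of $M_k$ with a valuation $X$ that assigns $Z$ to the root; we write $V_k$ for the disjoint union of these unfoldings;
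- a monotonic map $\iota$ from $\{f_k\mid f\in F\}$ to $V_k$, which preserves positions and the index $M$.

By Lemma 5, a $k$-model gives valuations of $V_j=\mathrm{Exp}(V_{j+1})$ for all $j<k$. The map $\iota$ extends to the nodes of $F$ and their iterates below stage $k$, by $\iota f=(\mathrm{pos}(f),\iota(f^+))$. It is monotonic at each stage.

Consequently, if the nodes of $F$ have stages at most $k$, every $(k+1)$-model over $F$ **restricts** to a $k$-model over $F$. Restriction changes nothing at the stages $j\leqslant k$. A model can also be restricted to a subset of $F$.

**Lemma 7 (Extension).** *Consider a $k$-model over $F$. Let $n\in F$, and let $m\geqslant n$ be fresh over $n$ for $F$ at stage $k$. Let $v\in V_k$ satisfy $v\geqslant\iota n_k$ and $\mathrm{pos}(v)=\mathrm{pos}(m_k)$. Then setting $\iota m_k=v$ gives a $k$-model over $F\cup\{m\}$.*

*Proof.* If $n_k$ determines $w$, then by (U1) and (U2) exactly one node $\hat w\in V_k$ at position $\mathrm{pos}(w)$ is comparable with $\iota n_k$. Any node above $\iota n_k$ whose position extends $\mathrm{pos}(w)$ is above $\hat w$.

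Let $f\in F$. If $f_k\leqslant m_k$, then $n_k$ determines $w=f_k$, and so $\iota f_k=\hat w\leqslant v$. If $m_k\leqslant f_k$, then $n_k$ determines $w=m_k$, and so $v=\hat w\leqslant\iota f_k$. Thus the extended map is well defined and monotonic. ∎

In particular, a model defined on $n$ extends to $n\cdot i$, with $\iota(n\cdot i)=(\iota n)\cdot i$. Indeed, $n_k$ determines $(n\cdot i)_k$ and every node below it. A model also extends to any root, by mapping it to the corresponding root.

To each abstraction node $n$ of the towers, we attach a countably infinite set of new **generic variables**. They stand for arbitrary values of the variable bound at $n$.

Let $t$ be a term over ordinary and generic variables. Let $F(t)$ be the finite set of nodes to which its free generic variables are attached. In a model over a set containing $F(t)$, an **instance** of $t$ is obtained by substituting, for each free generic variable attached to a node $n$, some term of $X(\mathrm{Occ}(\iota n))$.

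**Definition 7.** The term $t$ is **valid** at a node $n$ if there is a $k$ such that, in every $k$-model over $F(t)\cup\{n\}$, every instance of $t$ belongs to $X(\iota n)$. The set of these terms is written $|n|$.

By restriction, the same property then holds for every larger $k$ and every larger set of nodes.

**Lemma 8.**

1. *If $t$ reduces to a member of $|n|$, then $t\in|n|$.*
2. *If $n$ is not fired, then $|n|=|n^+|$.*
3. *The set $|n|$ is the same for all roots $n\in U_0$, and its ordinary members belong to $Z$.*
4. *Let $n$ be an abstraction node, and let $z$ be attached to $n$. Then $z\in|m|$ for all $m\in\mathrm{Occ}(n)$. If moreover $z$ is not free in $\lambda x.r$ and $r[z/x]\in|n\cdot0|$, then $\lambda x.r\in|n|$.*

*Proof.* (1) If $t$ reduces to $t'$, then $F(t')\subseteq F(t)$, and each instance of $t$ reduces to an instance of $t'$.

(2) For large $k$, the nodes $n$ and $n^+$ have the same iterate at stage $k$, and $X(\iota n)=X(\iota(n^+))$ in every model.

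(3) Every model extends to a given root and assigns $Z$ to it. So $t$ is valid at a root iff, for some $k$, all its instances in all $k$-models over $F(t)$ belong to $Z$. This does not depend on the root. An ordinary term is its own instance, and $k$-models over $\emptyset$ exist by Lemma 6.

(4) In a model over $\{n,m\}$, monotonicity gives $\iota m\in\mathrm{Occ}(\iota n)$. So the instances of $z$ belong to $X(\iota m)$.

For the second claim, take a $k$-model over $F(\lambda x.r)\cup\{n\}$ with $k$ large, and extend it to $n\cdot0$. Let $\lambda x.r'$ be an instance of $\lambda x.r$. For each $s\in X(\mathrm{Occ}(\iota n))$, the term $r'[s/x]$ is an instance of $r[z/x]$. So it belongs to $X((\iota n)\cdot0)$. By (abs), $\lambda x.r'\in X(\iota n)$. ∎

### 4.3 Compactness

The application rule is the delicate one. An argument is known to be valid at each of infinitely many copies, from a stage that depends on the copy. We need a single stage that works for all argument nodes of all models.

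**Lemma 9 (Compactness).** *Let $n\in U_j$ be an application node, and suppose that $s\in|m|$ for all $m\in\mathrm{Arg}(n)$. Then there is a $k$ such that, in every $k$-model over $F=F(s)\cup\{n\}$, every instance of $s$ belongs to $X(\mathrm{Arg}(\iota n))$.*

*Proof.* Let $k_0$ bound the stages of the nodes of $F$. For $k\geqslant k_0$, call a sequence of positions $(p_j,\dots,p_k)$ *bad* if there are a $k$-model over $F$, an instance $s'$ of $s$ and a node $v\in\mathrm{Arg}(\iota n)$ such that:

- $s'\notin X(v)$;
- the iterates $v_j,\dots,v_k$ of $v$ are at the positions $p_j,\dots,p_k$.

Suppose that the conclusion fails. Then for each $k\geqslant k_0$ there are bad sequences ending at stage $k$, and there are finitely many of them. By restriction of models, a bad sequence remains bad when it is cut at a stage $\geqslant k_0$. By König's lemma, there is a line $\ell$ from stage $j$ such that $(\ell_j,\dots,\ell_k)$ is bad for all $k\geqslant k_0$.

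The line $\ell$ starts at $\mathrm{pos}(n)\cdot2$. It stays above the line of $n$, because $v\geqslant\iota n$ implies $v_i\geqslant\iota n_i$ at each stage $i$. By Lemma 4, some $m\in\mathrm{Arg}(n)$ with line $\ell$ is fresh over $n$ for $F$ at all large stages.

Let $k$ be large. Take a $k$-model, an instance $s'$ and a node $v$ showing that $(\ell_j,\dots,\ell_k)$ is bad. By Lemma 7, the model extends to $m$ with $\iota m_k=v_k$. The iterates of $m$ and $v$ have the same positions, so $\iota m=v$. Hence $s'\notin X(\iota m)$.

This happens for all large $k$. Therefore $s\notin|m|$, a contradiction. ∎

**Lemma 10.** *Let $n$ be an application node. If $t\in|n\cdot1|$ and $s\in|m|$ for all $m\in\mathrm{Arg}(n)$, then $t\,s\in|n|$.*

*Proof.* Take a $k$-model over $F(t\,s)\cup\{n\}$ with $k$ large, and extend it to $n\cdot1$. Let $t's'$ be an instance of $t\,s$. Then $t'\in X((\iota n)\cdot1)$, and $s'\in X(\mathrm{Arg}(\iota n))$ by Lemma 9. We conclude by (app). ∎

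### 4.4 Threads as Types

The towers may be uncountable, whereas declarations are countable. So we choose a countable set $C$ of nodes such that:

- **(C1)** $C$ contains the roots, and $n\in C$ iff $n^+\in C$.
- **(C2)** If $n\in C$, then $C$ contains the nodes below $n$, and it contains $n\cdot0$ or $n\cdot1$ whenever that node exists.
- **(C3)** Let $n\in C$ be an application node and $s$ a term with $F(s)\subseteq C$. If $s\notin|m|$ for some $m\in\mathrm{Arg}(n)$, then $C$ contains such an $m$.

The set $S$ is countable, and each node has finitely many preimages under $n\mapsto n^+$. For a countable set of nodes, there are countably many terms $s$ to consider in (C3). So $C$ is obtained by closing the set of roots under these requirements in $\omega$ steps.

By (C1) and (C2), each $C_k=C\cap U_k$ is a disjoint union of unfoldings, and $C_k=\mathrm{Exp}(C_{k+1})$. Hence Lemma 2 applies to the sets $\mathrm{Arg}_C(n)=\mathrm{Arg}(n)\cap C$ and $\mathrm{Occ}_C(n)=\mathrm{Occ}(n)\cap C$.

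A **thread** is a class of the equivalence relation on $C$ generated by $n\sim n^+$, for the nodes $n$ that are not fired. Two nodes are thus in the same thread iff they have a common iterate that both reach by such steps. We write $\langle n\rangle$ for the thread of $n$. We give the threads the following constructors and destructors, and no others:

- For each abstraction node $n\in C$, the pair $\big([\langle m\rangle]_{m\in\mathrm{Occ}_C(n)},\ \langle n\cdot0\rangle\big)$ is a constructor of $\langle n\rangle$.
- For each application node $n\in C$, the pair $\big([\langle m\rangle]_{m\in\mathrm{Arg}_C(n)},\ \langle n\rangle\big)$ is a destructor of $\langle n\cdot1\rangle$. We attach it to the function node $n\cdot1$.

**Lemma 11.** *The threads form a web, in which the threads of the roots have no destructor.*

*Proof.* Let $f$ be a node that is not fired. By Lemma 2(2), if $f$ is an abstraction node, then so is $f^+$, and it has the same constructor. By Lemma 2(1), if $f$ is a function node, then so is $f^+$, and it has the same destructor. Here we use that the nodes appearing in these pairs are never fired: they are variables, bodies, arguments or applications.

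Suppose that a thread contains an abstraction node and a function node. A common iterate in this thread is then of both kinds, and it carries the constructor of the first and the destructor of the second. By Observation 2, we may take this iterate to be fired. Its constructor and its destructor are then equal, by Lemma 2(3).

Finally, the iterates of a root are roots, and a root is not a function node. So the thread of a root contains no function node. ∎

Let $W$ be obtained from this web by identifying the threads of all the roots into a single type $\tau_S$. Since $\tau_S$ has no destructor, $W$ is still a web, and it is countable. We keep the notation $\langle n\rangle$ for its types.

**Proof of Theorem 1.**

*Every $M\in S$ has type $\tau_S$.* Let $n\in C_0$, and let $t$ be the subterm at $n$. Let $\Gamma_n(x)$ be the multiset of the $\langle m\rangle$, where $m$ ranges over the nodes of $C_0$ above $n$ located at the free occurrences of $x$ in $t$. We show by induction on $t$ that $\Gamma_n\vdash t:\langle n\rangle$.

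- For a variable, this is $\mathtt{ax}$.
- For an abstraction binding $x$, we have $\Gamma_{n\cdot0}(x)=[\langle m\rangle]_{m\in\mathrm{Occ}_C(n)}$. We apply $\mathtt{abs}$ with the constructor given by $n$.
- For an application, we have $\Gamma_n=\Gamma_{n\cdot1}+\sum_{m\in\mathrm{Arg}_C(n)}\Gamma_m$. We apply $\mathtt{app}$ with the destructor given by $n$.

At the root, this gives $\vdash M:\tau_S$. By Proposition 1, every term convertible to $M$ has type $\tau_S$ in $\mathscr D$.

*No other term has type $\tau_S$.* Let $\mathcal T$ be the set of terms over the ordinary variables and the generic variables attached to nodes of $C$. Assign the set $|n|\cap\mathcal T$ to the type $\langle n\rangle$. This is well defined, by Lemma 8(2) and 8(3). We check that it is a realization of $W$.

- (R0) is Lemma 8(1).
- For (R1), let $(A,\tau)$ be the constructor given by an abstraction node $n$, and assume that $r[s/x]\in|\tau|$ for all $s\in|A|$. Choose $z$ attached to $n$ and not free in $\lambda x.r$. By Lemma 8(4), $z\in|A|$. So $r[z/x]\in|n\cdot0|$, and the same lemma gives $\lambda x.r\in|n|$.
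- For (R2), let $(A,\tau)$ be the destructor given by an application node $n$, and let $t\in|\langle n\cdot1\rangle|$ and $s\in|A|$. Then $s$ is valid at every node of $\mathrm{Arg}_C(n)$. By (C3), it is valid at every node of $\mathrm{Arg}(n)$. Lemma 10 gives $t\,s\in|n|$.

Now let $\vdash t:\tau_S$ in $\mathscr D$. By Lemma 1, $t$ is valid at the roots. By Lemma 8(3), $t\in Z$. Hence $t$ is convertible to a member of $S$. ∎

**Remark (Sequence types).** Every β-invariant set of closed terms remains definable if multisets are replaced by sequences compared syntactically, as in system $\mathtt S$. Enumerate each multiset that occurs in $W$, once and for all. In the derivation above, give the nodes of $\mathrm{Occ}_C(n)$ or $\mathrm{Arg}_C(n)$ the tracks prescribed by the pair used at $n$. Occurrences bound by the same node receive distinct tracks, so there is no track conflict. Lemma 1 is unaffected, since realizations ignore tracks.

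## 5 Conclusion

Invariance under conversion is the only limit on the sets of closed terms that a type of $\mathscr D$ can define. Neither weakening, idempotency nor a validity criterion is needed to reach it. In semantic terms, the infinitary relational semantics contains a model whose theory is exactly $\lambda\beta$.

The system $\mathscr D$ is fixed and makes no mention of terms. The declaration of $\tau_S$, however, is extracted from the reductions of the members of $S$, and we do not claim that it is computable. Theorem 1 thus settles what can be expressed, but does not replace explicit characterizations such as those of [18, 20]. Also, $\mathscr D$ is not Scott-continuous, so our result does not bear on the continuous case of the question in [12].

We leave two problems open. The first is to describe the theory of the structural model $\mathscr R$ itself. The second is whether some *extensional* infinitary relational model has theory $\lambda\beta\eta$. Our proof does not give this. In Lemma 9, a copy of an abstraction that is never applied may be interpreted by a copy that is about to be fired, and this is why its type can be given a constructor but no destructor.
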